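\documentclass[10pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gs}{G^{\sharp}}
\newcommand{\Hid}{\mathsf{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{teo}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{conjec}{Conjecture}
\numberwithin{equation}{section}

\title{Generic multiplicity of Neumann and Dirichlet eigenvalues\\
in regions with a compact symmetry group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
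\maketitle

\begin{abstract}
We study the eigenspaces of the Neumann and Dirichlet Laplacians in bounded
regions of $\R^n$ invariant under a compact subgroup $G$ of $O(n)$. For every
finite $G$, with no restriction on its representations, we prove that all
eigenspaces of a generic $G$-symmetric region are irreducible. For an arbitrary
compact $G$ they are irreducible under a group $\Gs\supset G$, which depends only
on $G$ and acts on the eigenspaces of every $G$-symmetric region. This settles
the form of Arnold's conjecture stated by Marrocos and Pereira: it holds for all
finite groups, and it holds for all compact subgroups of $O(n)$ exactly when
$n\le3$. An example in $\R^6$ shows that $\Gs$ cannot in general be replaced by a
group of isometries.
\end{abstract}

\tableofcontents

\section{Introduction}

The eigenvalues of the Laplacian in a generic bounded region are simple, by the
work of Micheletti \cite{Mi}, Uhlenbeck \cite{U} and Henry \cite{H}. The picture
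changes if the region $\Omega\subset\R^n$, $n\geq2$, is required to be
\emph{$G$-symmetric}, that is, invariant under a compact group $G\subset O(n)$.
Each eigenspace of the problem
\begin{equation}\label{prob}
(\Delta+\lambda)u=0\ \text{ in }\Omega,\qquad
\text{(N) }\ \frac{\partial u}{\partial N}=0\quad\text{or}\quad
\text{(D) }\ u=0\quad\text{on }\partial\Omega
\end{equation}
is then a real representation of $G$. The most one can ask is that it be
irreducible, in which case $\lambda$ is called \emph{$G$-simple}. Arnold's
transversality conjecture \cite{A} suggests the following statement, which is
Conjecture 1 of Marrocos and Pereira \cite{MP} in the Neumann case.

\begin{conjec}\label{conj}
For every compact $G\subset O(n)$, the $G$-symmetric regions in which all
eigenvalues of \eqref{prob} are $G$-simple form a residual set.
\end{conjec}

For the Dirichlet problem, small cyclic groups were treated by Tanikawa \cite{T}
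and Driscoll \cite{D}. Pereira \cite{P} proved the conjecture for finite groups
whose irreducible representations have dimension at most $2$. The main theorem of
\cite{MP} gives the same class of groups for the Neumann problem. That paper also
separates eigenvalues of the same symmetry type for any finite group, and leaves
open the separation of different types of higher dimension.

There is a parallel question in which one varies an invariant metric on a closed
manifold. Zelditch \cite{Z} answered it for finite covers under a bound on the
dimensions of the representations, and Cianci, Judge, Lin and Sutton \cite{CJLS}
for free torus actions. Recently Morozov and Shelukhin \cite{MS}, developing a
method of Wendl \cite{W}, answered it for all finite groups, both for metrics and
for potentials. These theorems perturb the coefficients of the operator, so they
do not apply to \eqref{prob}, where only the boundary may move. On homogeneous
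spaces generic irreducibility can fail \cite{PR}, and de Oliveira and Marrocos
\cite{OM} have studied the role of hidden symmetries there.

To describe our results, let $S$ be the unit sphere of $\R^n$ and $G_0$ the
identity component of $G$. Let $\Hid$ be the group of orthogonal operators on
$L^2(S)$ that commute with the Laplacian $\Delta_S$ and with multiplication by
every bounded $G_0$-invariant function. Let $\Gs$ be the group of operators
generated by $G$ and $\Hid$. Acting on each sphere $|x|=r$, it preserves the
eigenspaces of every $G$-symmetric region (Proposition \ref{acts}). We prove the
following for both boundary conditions.

\begin{description}
\item[(I)] For every compact $G$, all eigenspaces of a generic $G$-symmetric
region are irreducible under $\Gs$ (Corollary \ref{generic}).
\item[(II)] Conjecture \ref{conj} is true for every finite group, in every
dimension (Corollary \ref{finite}).
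\item[(III)] It is true for a given compact $G$ if and only if every
$\Gs$-irreducible space of spherical harmonics is $G$-irreducible. This is always
so for $n\le3$, and it fails for some $G$ in each dimension $n\ge4$. It can fail
even if $G$ contains every isometry that preserves its orbits
(Corollaries \ref{criterion} and \ref{cases}).
\end{description}
We do not give a list of all the groups that meet the criterion in (III).

As in \cite{H,MP}, we start from the boundary identity satisfied by an eigenvalue
that does not split, and we vary the region once more. The singular part of the
resulting boundary operator must vanish. Henry's method of rapidly oscillating
functions, as used in \cite{MP}, extracts the leading term of this condition. We
use the whole singular expansion, which is close in spirit to the use of infinite
jets in \cite{W,MS}. Two steps make this possible. By analytic continuation in
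the region, a device also used in \cite{PS}, we arrange that a piece of the
boundary is spherical, so that the expansion is explicit. We then study the linear
relations between boundary values at \emph{two} points that hold in all nearby
regions, and show that they form a module over a matrix algebra whose commutant
comes from $\Hid$.

\section{Preliminaries}

\subsection{Definitions}

Functions and representations are real. A \emph{region} is a bounded connected
open set with boundary of class $\mathcal C^m$, where $m\ge1$ is a fixed integer.
``Smooth'' means $\mathcal C^\infty$. For a $G$-symmetric region $\Omega$ we
write $\Diff^m_G(\Omega)$ for the set of $G$-equivariant $\mathcal C^m$ embeddings
$\overline\Omega\to\R^n$, and $i_\Omega$ for the inclusion. This set is open in a
Banach space, and ``residual'' refers to that topology. The space of spherical
harmonics of degree $l$ is $\cH_l$. We identify its elements with homogeneous
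harmonic polynomials.

The \emph{datum} of a function $u$ is $u|_{\partial\Omega}$ in case (N) and
$\partial u/\partial N$ in case (D). On an open piece of $\partial\Omega$
contained in a sphere, the datum of an eigenfunction is real analytic \cite{MN}.
By uniqueness in the Cauchy problem it does not vanish identically there.

\subsection{Perturbation of the region}\label{pert}

When pulled back to $\Omega$, the Dirichlet integral and the $L^2$ inner product
of $h(\Omega)$ depend analytically on $h\in\Diff^1_G(\Omega)$. Let $\lambda$ be an
eigenvalue in $\Omega$ of multiplicity $d$. By analytic perturbation theory
\cite[Ch.~VII]{K} there is a ball $\cU\subset\Diff^1_G(\Omega)$ centred at
$i_\Omega$ such that, for $h\in\cU$, the region $h(\Omega)$ has exactly $d$
eigenvalues $\mu_1(h),\dots,\mu_d(h)$ near $\lambda$. Their symmetric polynomials
and their pulled-back total spectral projection are analytic in $h$. In particular
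the sum $V(h)$ of their eigenspaces, extended by zero, is a subspace of
$L^2(\R^n)$ that depends continuously on $h$.

\section{Analyticity and derivatives of stable eigenvalues}

\begin{defi}
The eigenvalue $\lambda$ is \emph{stable} if $\mu_1(h)=\dots=\mu_d(h)$ for all $h$
in a neighbourhood of $i_\Omega$ in $\Diff^m_G(\Omega)$.
\end{defi}

\begin{lema}\label{cap}
If $\lambda$ is stable, the $\mu_i(h)$ have a common value $\lambda(h)$ for every
$h\in\cU$. Moreover, there is $h\in\cU$ such that $h(\Omega)$ is smooth and
coincides, near some $G$-orbit in its boundary, with a ball centred at the origin.
\end{lema}

\begin{proof}
The analytic function $\sum_{i<j}(\mu_i-\mu_j)^2$ vanishes on a $\mathcal C^m$
neighbourhood of $i_\Omega$. Restricting it to segments from $i_\Omega$, we see
that it vanishes at every $\mathcal C^m$ map in $\cU$. These maps are dense in
$\cU$, which proves the first claim.

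Write $\Omega=\{\phi>0\}$, where $\phi$ is invariant, of class $\mathcal C^1$,
equal to $-1$ outside a compact set, and has $0$ as a regular value. If $\psi$ is
invariant and $\mathcal C^1$-close to $\phi$, then $\{\psi>0\}=h(\Omega)$ with
$h\in\cU$. Indeed, choose a smooth equivariant field $Y$ transversal to
$\partial\Omega$, solve $\psi(x+t(x)Y(x))=\phi(x)$ near $\partial\Omega$, and put
$h=i_\Omega+\chi tY$ with an invariant cut-off $\chi$. After radial mollification
we may therefore suppose that $\phi$ is smooth.

Let $|x|$ attain its maximum $r_0$ over $\overline\Omega$ on the orbit $O$. For a
suitable $c>0$ the function $\phi_1=\phi-c(r_0^2-|x|^2)$ vanishes on $O$ together
with its gradient. Let $\chi_\varepsilon$ be an invariant cut-off equal to $1$
near $O$, supported within distance $\varepsilon$ of $O$, with gradient
$O(1/\varepsilon)$. Then $\|\chi_\varepsilon\phi_1\|_{\mathcal C^1}=O(\varepsilon)$,
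and we take $\psi=\phi-\chi_\varepsilon\phi_1$.
\end{proof}

We recall the variation formulas (see \cite{H}, and \cite[\S3]{MP} for case (N)).
Let $\Omega_t$ be a smooth family of smooth $G$-symmetric regions, with normal
velocity $f$ at $t=0$. Let $\lambda$ be a stable eigenvalue in $\Omega=\Omega_0$,
and $u_1,\dots,u_d$ an orthonormal basis of its eigenspace $V$. Hadamard's formula
reads
\begin{equation}\label{had}
\dot\lambda\,\delta_{ij}=
\begin{cases}
\int_{\partial\Omega}f\,(\nabla_{\partial\Omega}u_i\cdot\nabla_{\partial\Omega}u_j
-\lambda u_iu_j)&\text{in case (N)},\\[2pt]
-\int_{\partial\Omega}f\,\frac{\partial u_i}{\partial N}\frac{\partial u_j}{\partial N}
&\text{in case (D)}.
\end{cases}
\end{equation}
Let $u_i(t)$ be the images of the $u_i$ under a smooth family of $G$-equivariant
isometries of $V$ onto the perturbed eigenspaces. If $\dot\lambda=0$, then
$(\Delta+\lambda)\dot u_i=0$ in $\Omega$, and on $\partial\Omega$
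\begin{equation}\label{var}
\text{(N) }\ \frac{\partial\dot u_i}{\partial N}
=\operatorname{div}_{\partial\Omega}(f\nabla_{\partial\Omega}u_i)+\lambda fu_i,
\qquad
\text{(D) }\ \dot u_i=-f\frac{\partial u_i}{\partial N}.
\end{equation}
The skew part of the matrix $\int_\Omega\dot u_iu_j$ commutes with $G$, so it can
be removed by an equivariant rotation of $V$. We always do so. Orthonormality then
gives
\begin{equation}\label{frame}
\int_\Omega\dot u_iu_j=-\frac12\int_{\partial\Omega}fu_iu_j .
\end{equation}

\section{Multiplicities forced by the symmetry}

\subsection{Hidden symmetries}

We let $\Gs$ act on $L^2(\R^n)=L^2(r^{n-1}dr;L^2(S))$ through the second variable.
The elements of $\Hid$ commute with multiplication by $G_0$-invariant functions.
They preserve each $\cH_l$, so they preserve polynomials and commute with $\Delta$
on them.

\begin{prop}\label{acts}
Let $\Omega$ be any $G$-symmetric region.
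\begin{enumerate}
\item Every eigenspace of \eqref{prob} is invariant under $\Gs$, and the
representations $V(h)$, $h\in\cU$, of Section \ref{pert} are all equivalent.
\item Let $G'$ be a subgroup of $\Gs$. An irreducible representation of $G'$ occurs
in some eigenspace if and only if it occurs in some $\cH_l$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T\in\Hid$. It commutes with the indicator function of $\Omega$, so it acts on
$L^2(\Omega)$. For a polynomial $u$ and an invariant
$f\in\mathcal C_c^\infty(\R^n)$ we have
\[
\int f|\nabla u|^2=\int\left(\tfrac12u^2\Delta f-fu\Delta u\right),
\]
and the right side is unchanged when $u$ is replaced by $Tu$. Letting $f$ tend to
the indicator of $\Omega$ gives $\int_\Omega|\nabla Tu|^2=\int_\Omega|\nabla u|^2$.
Polynomials are dense in $H^1(\Omega)$, so $T$ preserves this space and the
Dirichlet integral. It preserves $H^1_0(\Omega)$ because it commutes with invariant
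cut-offs. Hence it preserves the eigenspaces. For $h'$ close to $h$, the orthogonal
projection $V(h)\to V(h')$ is an equivariant isomorphism. This proves 1.

Restriction embeds $\cH_l$ equivariantly in $L^2(\Omega)$, and an irreducible
subspace projects injectively into some eigenspace. Conversely, the maps sending
$u$ to the $\cH_l$-component of $\int\chi(r)u(r\,\cdot)\,dr$, with
$\chi\in\mathcal C_c(0,\infty)$ and $l\ge0$, are equivariant and have no common
kernel. This proves 2.
\end{proof}

\subsection{Examples}

\begin{prop}\label{small}
If $G$ is finite, then $\Hid=\{\pm I\}$. If $G_0=SO(n_1)\times\dots\times SO(n_r)$,
$n_i\ge2$, acts in the standard way on
$\R^{n_1}\oplus\dots\oplus\R^{n_r}\oplus\R^{n_0}$, then every subspace of $\cH_l$
invariant under $G_1=O(n_1)\times\dots\times O(n_r)$ is invariant under $\Hid$.
\end{prop}

\begin{proof}
Let $T\in\Hid$. In the first case $T$ commutes with all multiplications, so it is
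multiplication by $T1$, which is constant.

In the second case $T$ commutes, on polynomials, with the coordinates of
$\R^{n_0}$, with the $|x_i|^2$, $x_i\in\R^{n_i}$, and with their iterated
commutators with $\Delta$. These give the derivatives along $\R^{n_0}$, and the
Euler operator and Laplacian of each $\R^{n_i}$. Hence $T$ preserves the spaces
$\cH_{l_1}(\R^{n_1})\otimes\dots\otimes\cH_{l_r}(\R^{n_r})$. They generate all
polynomials over the invariant ones, and they are absolutely irreducible and
pairwise inequivalent under $G_1$. By Burnside's theorem, $T$ agrees on polynomials
of degree at most $l$ with a linear combination of elements of $G_1$.
\end{proof}

The first example below is elementary: the regions simply have more isometries than
were prescribed. In the second there are no further isometries to add.

\begin{prop}\label{counter}
For each of the following groups, every $G$-symmetric region has an eigenvalue that
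is not $G$-simple.
\begin{enumerate}
\item $G=SO(2)\times SO(2)$, acting on $\R^2\oplus\R^2\oplus\R^{n-4}$.
\item The group $G$ of maps $x\mapsto AxB$, $A\in O(2)$, $B\in O(3)$, of the space
$\R^6$ of $2\times3$ matrices. This group contains every orthogonal map that
preserves each of its orbits.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{acts} it suffices to find a space $Y$ of spherical harmonics
that is reducible under $G$ and irreducible under some $G'$ with
$G\subset G'\subset\Gs$. In case 1 take $G'=O(2)\times O(2)$ and the span of
$x_1x_3,x_1x_4,x_2x_3,x_2x_4$.

In case 2 the orbits of $G$, and also those of $G_0$, are the common level sets of
$|x|^2$ and $F=\det(xx^T)$. These two polynomials generate the invariants. An
orthogonal map preserving the orbits preserves rank, so it permutes the subspaces
$\xi\otimes\R^3$ and the subspaces $\R^2\otimes\xi'$. After composition with an
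element of $G$ it multiplies each matrix entry by a sign. The matrix of signs has
rank one, so the map lies in $G$.

Regard $\mathfrak{so}(6)$ as a space of vector fields and put
$Y=\{ZF:Z\in\mathfrak{so}(6)\}$. Since $\Delta F$ is radial, $Y\subset\cH_4$. By the
last paragraph,
\[
Y\cong\mathfrak{so}(6)/\mathfrak g\cong
(\Lambda^2\R^2\otimes S^2_0\R^3)\oplus(S_0^2\R^2\otimes\Lambda^2\R^3),
\]
where $S^2_0$ denotes traceless symmetric tensors. Thus $Y$ is $G$-reducible. For a
polynomial $\varphi$ in one variable write $\Delta_S\varphi(F)=\psi(F)$ on $S$. Then
\[
\Delta_S\big(\varphi'(F)ZF\big)=\psi'(F)ZF,\qquad
\int_S\varphi'(F)(ZF)^2=-\int_S\varphi(F)\,Z^2F .
\]
The $G$-average of $Z^2F$ is an invariant quartic with mean zero on $S$, and such
quartics form a line. Hence $\int_S\varphi'(F)y^2$ is the same for all unit vectors
$y\in Y$. It follows that, for each $T\in O(Y)$, the rule
$\varphi(F)y\mapsto\varphi(F)Ty$ defines an isometry of $\R[F]\cdot Y$ commuting with
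$F$ and $\Delta_S$. Extended by the identity on the orthogonal complement, it belongs
to $\Hid$. Let $G'$ be generated by $G$ and these operators.
\end{proof}

\subsection{Reduction to the orbit space}\label{reduction}

Suppose that $G_0$ is not transitive on $S$. We use the standard reduction to the
quotient (compare \cite{BH}). Let $S_0\subset S$ be the union of the principal orbits
of $G_0$. Then $B=S_0/G_0$ is a connected analytic Riemannian manifold of dimension
$b\ge1$. Let $\mu$ be the image on $B$ of the measure of $S$.

Fix a finite set $\Sigma$ of classes of irreducible representations of $G_0$. A
function has \emph{type $\Sigma$} if it lies in the sum of the corresponding isotypic
components. The functions of type $\Sigma$ on an orbit $y\in B$ form a
finite-dimensional space $E_y$, with inner product $\langle v,w\rangle$ equal to the
mean of $vw$. These spaces form an analytic vector bundle, whose sections are the
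functions of type $\Sigma$ on $S_0$. Differentiation orthogonal to the orbits defines a
connection $\nabla$. It is a metric connection, because horizontal transport between
orbits is equivariant. Let $Q(y)\in\End E_y$ be minus the Laplacian of the orbit $y$.
Both $\nabla$ and $Q$ are analytic, and
\begin{equation}\label{mean}
\text{the mean of $\nabla_Sv\cdot\nabla_Sw$ over an orbit is }
\langle\nabla v,\nabla w\rangle+\langle Qv,w\rangle .
\end{equation}
For finite $G$ we simply have $B=S$, $E_y=\R$ and $Q=0$.

Let $U\subset B$ be a small analytic coordinate ball centred at a point $q$. Identify
each $E_y$, $y\in U$, with $E=E_q$ by parallel transport along the coordinate segment
$[q,y]$. In an analytic orthonormal frame $\partial_1,\dots,\partial_b$ of $U$ write
$\nabla_a=\partial_a+A_a$. Let $\cB\subset\End E$ be the algebra generated by $I$ and
all the $A_a(y)$ and $Q(y)$, $y\in U$. It is closed under transposition, and it contains
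the parallel transports along paths in $U$.

\begin{lema}\label{extend}
\begin{enumerate}
\item Let $J$ be a Euclidean space, and let $\nabla$, $Q$ and $\cB$ act on the first
factor of $E\otimes J$. A parallel $Q$-invariant subbundle of $E\otimes J$ over a ball in
$U$ is constant, and its fibre is a $\cB$-submodule.
\item If $T\in O(E)$ commutes with $\cB$, then some element of $\Hid$ acts as $T$ on the
sections over $U$.
\end{enumerate}
\end{lema}

\begin{proof}
1. Extend the subbundle to $U$ by parallel transport along the segments issuing from the
centre of the given ball. The extension is analytic, so it is parallel and $Q$-invariant
on all of $U$. It is then constant in our trivialization, and invariant under the
$A_a(y)$ and $Q(y)$.

2. If $G_0$ is trivial, then $T=\pm1$. Otherwise $n\ge3$, so $S$ is simply connected.
Call a local section of the endomorphism bundle a \emph{local symmetry} if it is
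orthogonal, parallel and commutes with $Q$. Thus $T$ is a local symmetry. By the argument
of part 1, a germ of a local symmetry extends uniquely to any analytic coordinate ball
containing its base point. So it can be continued along every path in $B$. We claim that
there is no monodromy.

For a connected compact group acting on a simply connected closed manifold, the
non-principal orbits form finitely many orbit-type strata, all of codimension at least
$2$ \cite[Ch.~IV]{B}. A loop in $B$ lifts to a loop in $S_0$, since the orbits are
connected. By general position, the lift is homotopic in $S_0$ to a product of conjugates
of small circles around strata of codimension $2$. Such a circle lies in the normal plane
to a stratum at a point $x$. Consider the image in $O(2)$ of the isotropy group of $x$.

If the image is infinite, the circle lies in one orbit and projects to a point of $B$. If
it is finite, it consists of rotations, since there are no strata of codimension $1$. Let
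$K$ be the subgroup of the isotropy group acting trivially on the plane, and let $P$ be a
small ball in the slice at $x$. The map $G_0/K\times P\to S$ is then a local
diffeomorphism. The pulled-back metric defines an analytic bundle with $\nabla$ and $Q$
over all of $P$, and off the stratum these are the pull-backs of those over $B$. Every germ
of a local symmetry therefore extends over $P$, and has no monodromy around the circle.
This proves the claim.

So $T$ extends to all of $B$. It defines an orthogonal operator on the functions of type
$\Sigma$ in $L^2(S)$, which we extend by the identity on their orthogonal complement. This
operator commutes with invariant multiplications. By \eqref{mean} it preserves
$\mathcal C_c^\infty(S_0)$ and the Dirichlet integral on that space. The compact set
$S\setminus S_0$ has codimension at least $2$, hence zero capacity, so
$\mathcal C_c^\infty(S_0)$ is dense in $H^1(S)$. Therefore the operator commutes with
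$\Delta_S$.
\end{proof}

\section{Generic simplicity of the eigenvalues}

We call an eigenvalue \emph{$\Gs$-simple} if its eigenspace is irreducible under $\Gs$.
All our genericity results follow from one splitting theorem.

\begin{teo}\label{main}
Let $G\subset O(n)$ be compact, let $\Omega$ be a $G$-symmetric region, and let $\lambda$
be an eigenvalue of \eqref{prob}, with either boundary condition, which is not
$\Gs$-simple. Then there are $h\in\Diff^m_G(\Omega)$, arbitrarily close to $i_\Omega$, for
which $\lambda$ splits into at least two distinct eigenvalues. In other words, every stable
eigenvalue is $\Gs$-simple.
\end{teo}

\subsection{Transitive groups}

\begin{proof}[Proof of Theorem \ref{main} when $G_0$ is transitive on $S$]
Here $\Hid=\prod_lO(\cH_l)$, and $\Omega$ is a ball or a shell. After separation of
variables, we must show that a stable eigenvalue occurs for only one degree $l$.

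In a ball, no eigenvalue occurs for two degrees. In case (D) this is Bourget's hypothesis,
proved by Siegel \cite[\S15.28]{Wa}. In case (N) it is due to Ashu for $n=2$ and to Helffer
and Persson Sundqvist in general \cite[Lemma 2.5]{HP}.

In the shell $r<|x|<1$, number the radial eigenvalues $\lambda_{l,k}(r)$ by $k\ge0$ in case
(N) and by $k\ge1$ in case (D). They are analytic in $r\in(0,1)$ and strictly increasing in
$l$, and $(1-r)^2\lambda_{l,k}(r)\to k^2\pi^2$ as $r\to1$. A stable coincidence
$\lambda_{l,k}=\lambda_{l',k'}$ holds for all $r$ by analyticity. Hence $k=k'$, and then
$l=l'$.
\end{proof}

\subsection{General compact groups}\label{general}

From now on $G_0$ is not transitive on $S$, and $\lambda$ is a stable eigenvalue with
eigenspace $V$. We may suppose $\lambda>0$, since the Neumann eigenvalue $0$ is simple. Let
$\Sigma$ be the set of representations of $G_0$ occurring in $V$. We use the notation of
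Section \ref{reduction}. A $G$-symmetric region is \emph{spherical over} an open set
$U'\subset B$ if it coincides with the unit ball in a neighbourhood of the orbits belonging
to $U'$.

The proof uses the kernel $\Gamma(y,x)\in\End E$ of a boundary operator, and a
distinguished part $\Gamma^\circ$ of its singularity. They depend only on $\lambda$ and the
boundary condition. Their description is postponed to Theorem \ref{kernel} in Section
\ref{boundary}. When $b=1$ it involves a matrix $M=Q-\lambda-\gamma$, where $\gamma$ is a
scalar function on $B$ independent of $\lambda$.

\medskip\noindent\emph{Choice of the region.}
By Lemma \ref{cap} and Proposition \ref{acts}, we may replace $\Omega$ by $h(\Omega)$ for
any $h\in\cU$. After a dilation we may thus assume that $\Omega$ is smooth and spherical over
a neighbourhood of some $q\in B$. We choose $q$ inside a principal orbit of $G$, and so that
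\begin{equation}\label{nonzero}
\text{the datum of some $u\in V$ does not vanish identically on the orbit $q$.}
\end{equation}

Dilations change $\lambda$, so the trace of the integrand in \eqref{had} is not identically
zero. The set $Gq$ is nowhere dense in $\partial\Omega$. Hence there is a smooth equivariant
vector field $X_0$, vanishing near $Gq$, along which $\dot\lambda\ne0$. Moving $\Omega$
slightly along $X_0$, we keep \eqref{nonzero} and make $Q(q)-\lambda$ invertible, and also
$M(q)$ if $b=1$.

Now take $U$ so small that these matrices are invertible on $U$, that $\Omega$ is spherical
over $U$, and that $X_0$ vanishes near the orbits in $U$. Since $Gq$ is principal, we may also
assume that each element of $G$ either fixes $U$ pointwise or moves $\overline U$ off itself.
Every function on $U$ then extends to a $G$-invariant function. Finally, choose the ball
$\cU$ for the new region so small that $\dot\lambda\ne0$ along $X_0$ at every $h(\Omega)$,
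$h\in\cU$. Put
\[
\mathcal F=\{h(\Omega):\ h\in\cU\text{ is smooth and }\lambda(h)=\lambda\}.
\]

\medskip\noindent\emph{Admissible sections.}
For a section $v$ over an open subset of $U$ define
\[
\begin{array}{llll}
\text{(N)}&\cJ v=(v,\nabla_1v,\dots,\nabla_bv),&J=E^{1+b},&
D=\operatorname{diag}(Q-\lambda,I,\dots,I),\\[2pt]
\text{(D)}&\cJ v=v,&J=E,&D=I,
\end{array}
\]
and $\cQ(v,w)=\langle D\cJ v,\cJ w\rangle$. We use the same notation for sections of
$E\otimes J$, the operators acting on the first factor.

Let $p\in U$, and let $\Omega'\in\mathcal F$ be spherical over a connected neighbourhood
$U'\subset U$ of the segment $[q,p]$. Let $u_1,\dots,u_d$ be an orthonormal basis of the
$\lambda$-eigenspace of $\Omega'$, with data $v_1,\dots,v_d$. Let $C$ be a symmetric traceless
$d\times d$ matrix commuting with the action of $G$. We call
\[
k(y)=\sum_{i,j}C_{ij}\,v_i(y)\otimes\cJ v_j(q)\in E\otimes J,\qquad y\in U',
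\]
a section \emph{admissible at $p$}. It is analytic, and it is also admissible at $q$ and at all
points near $p$.

Contract \eqref{had} with $C$. The left side vanishes. The right side is the integral of an
arbitrary invariant $f$ against an invariant function, which must therefore be zero. Taking its
mean over the orbit $q$, we obtain
\begin{equation}\label{first}
\langle D(q),\cJ k(q)\rangle=0\quad\text{for every admissible }k,
\end{equation}
where $D(q)$ is regarded as a symmetric element of $J\otimes J$. For $p\ne q$ we define the space
of \emph{relations at $p$},
\[
\cR(p)=\{\ell\in J\otimes J:\ \langle\ell,\cJ k(p)\rangle=0
\text{ for every $k$ admissible at }p\}.
\]

Write $\ell\in J\otimes J$ as $(\eta_0,\dots,\eta_b)$ with $\eta_a\in E\otimes J$; in case (D)
there is only $\eta_0$. Given $p$, put
\[
w_\ell(y)=\Gamma(y,p)\eta_0+\sum_{a\ge1}\nabla^x_a\Gamma(y,x)\big|_{x=p}\,\eta_a,
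\]
and define $w_\ell^\circ$ in the same way from $\Gamma^\circ$. Below, $z$ denotes the normal
coordinates of $y$ at $p$, and $\rho=|z|$.

\begin{lema}\label{key}
Suppose that $p\ne q$ and $\ell\in\cR(p)$, or that $p=q$ and $\ell=D(q)$. Let $k$ be admissible
at $p$. Then, near $p$ and off the segment $[q,p]$, the function $\cQ(w_\ell,k)$ agrees with a
function that is smooth near $p$. Moreover,
\begin{equation}\label{flat}
\cQ(w_\ell^\circ,k)=O(\rho^\infty)\quad\text{as }y\to p .
\end{equation}
\end{lema}

\begin{proof}
Let $k$ come from $\Omega'$ and $C$. Consider smooth functions $f$ supported in a fixed small
neighbourhood of $p$, with support disjoint from $[q,p]$. Call a linear functional of $f$
\emph{regular} if it equals $\int fg\,d\mu$ with $g$ smooth in that whole neighbourhood.

Extend $f$ invariantly. Let $X_f$ be an equivariant radial field, supported close to the support
of $f$, whose normal component on $\partial\Omega'$ is $f$. By the Implicit Function Theorem there
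is a smooth function $\varepsilon(t)$, with $\varepsilon(0)=0$, such that
\[
\Omega'_t=(I+tX_f+\varepsilon(t)X_0)(\Omega')\in\mathcal F\quad\text{for small }t.
\]
By \eqref{had}, $\dot\varepsilon(0)$ is regular. The regions $\Omega'_t$ are spherical near
$[q,p]$, so the bases $u_i(t)$ and the matrix $C$ define sections $k_t$ admissible at $p$. By
hypothesis, or by \eqref{first}, $\langle\ell,\cJ k_t(p)\rangle=0$. Differentiation gives
\begin{equation}\label{diff}
\sum_{i,j} C_{ij}\big\langle\ell,\ \cJ\dot v_i(p)\otimes\cJ v_j(q)\big\rangle
+\sum_{i,j} C_{ij}\big\langle\ell,\ \cJ v_i(p)\otimes\cJ\dot v_j(q)\big\rangle=0 .
\end{equation}

The function $\dot u_i$ is determined by \eqref{var} and \eqref{frame}, with normal velocity
$f+\dot\varepsilon(0)X_0\cdot N$. Its component in the eigenspace, and the part due to $X_0$,
contribute regular terms. So does the part due to the other $G$-translates of the support of $f$,
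since the solution operator has a smooth kernel off the diagonal. For the remaining part we use
Theorem \ref{kernel}.1, and in case (N) an integration by parts and \eqref{mean}. For $\eta\in E$
and $x\notin\operatorname{supp}f$ this gives
\[
\langle\eta,\dot v_i(x)\rangle=-\int f\,\cQ\big(\Gamma(\cdot,x)\eta,v_i\big)\,d\mu
+\int f(y)g(x,y)\,d\mu(y),
\]
with $g$ smooth in both variables.

Thus the first sum in \eqref{diff} equals $-\int f\cQ(w_\ell,k)\,d\mu$ up to a regular term. The
second sum is regular if $p\ne q$. If $p=q$ it equals the first, because $C$ and $D(q)$ are
symmetric. In both cases $\int f\cQ(w_\ell,k)\,d\mu$ is regular, which is the first assertion.

Differentiating \eqref{shape}, we see that $\cQ(w_\ell,k)$ has the form considered in Lemma
\ref{separate}. Its part with an odd power of $\rho$ (if $b\ge2$), or its coefficient of
$\log\rho$ (if $b=1$), is $\cQ(w_\ell^\circ,k)$. That lemma now gives \eqref{flat}.
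\end{proof}

The next lemma shows that all relations at a suitable point come from a $\cB$-module. For a
subspace $W\subset E\otimes J$, write $J(W)=W^{1+b}$ in case (N) and $J(W)=W$ in case (D).

\begin{lema}\label{module}
There are $p_0\in U\setminus\{q\}$ and a $\cB$-submodule $W\subset E\otimes J$ such that every
section $k$ admissible at $p_0$ takes its values in $W$, and the vectors $\cJ k(p_0)$ span $J(W)$.
\end{lema}

\begin{proof}
Choose $p_0\ne q$ with $\dim\cR(p_0)$ minimal, and sections $k_1,\dots,k_r$ admissible at $p_0$
such that the $\cJ k_i(p_0)$ form a basis of $\cR(p_0)^\perp$. For $p$ in a small ball $P$ around
$p_0$, these sections are admissible at $p$ and the $\cJ k_i(p)$ are independent. By minimality
they form a basis of $\cR(p)^\perp$.

Let $W(p)$ be the span of the values $k_i(p)$. We shall prove that, for $p\in P$,
\begin{equation}\label{three}
\cR(p)^\perp=J(W(p)),\qquad\nabla_ak_i(p)\in W(p),\qquad Q(p)W(p)\subset W(p).
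\end{equation}
The spaces $W(p)$ then form a parallel $Q$-invariant subbundle over $P$. By Lemma \ref{extend}
it is a constant $\cB$-submodule $W$. A section admissible at $p_0$ takes values in $W$ near
$p_0$, and hence everywhere by analyticity. So \eqref{three} implies the lemma. In what follows,
$k$ is any section admissible at $p$.

\smallskip
\emph{Case (D).} The first statement in \eqref{three} holds by definition. Let $\eta\perp W(p)$.
By Lemma \ref{key}, $\langle\Gamma(y,p)\eta,k(y)\rangle$ is bounded near $p$ off the segment. By
\eqref{leadD}, $\langle\tau(y,p)\eta,k(y)\rangle=O(\rho^2|\log\rho|)$ there, where $\tau$ is
parallel transport. Hence $\eta\perp\nabla_ak(p)$. So $W$ is parallel over $P$, and
$\tau(y,p)\eta\perp k(y)$ for all $y$ near $p$. Now \eqref{flat}, with \eqref{odd} or
\eqref{logD}, gives $\langle Q(p)\eta,k(p)\rangle=0$. This proves \eqref{three}.

\smallskip
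\emph{Case (N).} Let $R_0(p)=W(p)^\perp$, and let $R_1(p)$ be the space of vectors orthogonal to
all the $\nabla_ck(p)$. Take $\ell=(\eta_0,\dots,\eta_b)\in\cR(p)$, and put
$X_{ac}=\langle\eta_a,\nabla_ck(p)\rangle$ for $1\le a,c\le b$. Write $z=\rho\omega$. By
\eqref{leadN}, up to a nonzero constant factor,
\[
\cQ(w_\ell,k)=\rho^{-1-b}\Big(\operatorname{tr}X-(b+1)\sum_{a,c}X_{ac}\omega_a\omega_c+o(1)\Big).
\]
By Lemma \ref{key} the leading coefficient vanishes. It is even and continuous in $\omega$, so it
vanishes for all unit vectors. Summing over an orthonormal basis gives $\operatorname{tr}X=0$, and
then $X$ is skew-symmetric.

In particular $X_{aa}=0$ for every $k$. So, for $a\geq1$, the element obtained from $\ell$ by
keeping only $\eta_a$ is again a relation. Its matrix $X$ is skew-symmetric and has at most one
nonzero row, so it vanishes. Thus $\eta_a\in R_1(p)$ for $a\ge1$, and then $\eta_0\in R_0(p)$. We
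have shown that
\begin{equation}\label{splitR}
\cR(p)=R_0(p)\oplus R_1(p)^b\qquad(p\in P).
\end{equation}

Next let $\ell=(\eta,0,\dots,0)$ with $\eta\in R_0(p)$. Up to a nonzero factor,
\[
\cQ(w_\ell,k)=\rho^{-b}\Big(\sum_c\omega_c\langle\eta,\nabla_ck(p)\rangle+o(1)\Big).
\]
Hence $R_0(p)\subset R_1(p)$.

Now apply \eqref{flat} to $k_1,\dots,k_r$. For any $\ell\in\cR(p)$, the distance from
$D\cJ w^\circ_\ell(y)$ to $\cR(y)$ is $O(\rho^\infty)$. By \eqref{splitR} at $y$, the distance from
$(Q(y)-\lambda)w_\ell^\circ(y)$ to $R_0(y)$ is $O(\rho^\infty)$ as well. Consequently,
\begin{equation}\label{limit}
\text{if $w^\circ_\ell=\rho^e(\zeta+o(1))$ along a ray, then }(Q(p)-\lambda)\zeta\in R_0(p).
\end{equation}

Take $\ell=(\eta,0,\dots,0)$ with $\eta\in R_0(p)$. By \eqref{odd} or \eqref{logN}, we may take for
$\zeta$ a nonzero multiple of $\eta$. So $R_0(p)$ is $Q(p)$-invariant.

Finally take $\ell=(0,\eta,0,\dots,0)$ with $\eta\in R_1(p)$, and a ray along the first axis. If
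$b\ge2$, we may again take for $\zeta$ a nonzero multiple of $\eta$, by \eqref{odd}. If $b=1$, then
\eqref{dlog} gives a nonzero multiple of $\eta$ when $\beta(p)\ne0$, and of $M(p)\eta$ when
$\beta(p)=0$. In every case \eqref{limit} provides an injective linear map $R_1(p)\to R_0(p)$.
Therefore $R_0(p)=R_1(p)$, and \eqref{three} follows from \eqref{splitR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when $G_0$ is not transitive on $S$]
Let $p_0$, $W$ and $k_1,\dots,k_r$ be as in Lemma \ref{module} and its proof. The orthogonal
projection $\Pi$ onto $W$ commutes with $\cB$, and hence with $\nabla$ and $Q$.

The vectors $\cJ k_i(y)\in J(W)$ are analytic near $[q,p_0]$ and form a basis at $p_0$. So their
determinant $\delta(y)$ has a nonzero Taylor series at $q$. Apply Lemma \ref{key} with $p=q$ and
$\ell=D(q)$ to each $k_i$, and write $w^\circ=w^\circ_\ell$. By Cramer's rule and the invertibility
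of $D$, we get $\delta\,\Pi w^\circ=O(\rho^\infty)$. Now $w^\circ$ is a power of $\rho$ times a
smooth function, and formal power series have no zero divisors. Hence
\begin{equation}\label{perp}
\Pi w^\circ=O(\rho^\infty)\quad\text{as }y\to q .
\end{equation}

Identify $E\otimes E$ with $\End E$. In case (D), $w^\circ=\Gamma^\circ(\cdot,q)$, whose leading
coefficient is an invertible element of $\cB$. Since $W^\perp$ is a $\cB$-module, \eqref{perp} gives
$\cB\perp W$.

In case (N), write $E\otimes J=\bigoplus_{a=0}^b(\End E)\,e_a$. Then
\[
w^\circ(y)=\Gamma^\circ(y,q)(Q(q)-\lambda)\,e_0
+\sum_{a\ge1}\nabla_a^x\Gamma^\circ(y,x)\big|_{x=q}\,e_a .
\]
If $b\ge2$, the leading term is a nonzero multiple of $\rho^{s-2}\sum_az_aIe_a$, by \eqref{odd}. So
$\cB e_a\perp W$ for $a\ge1$. Since $\rho^s\theta\tau$ and its covariant derivatives take values in
$\cB$, the projection $\Pi$ annihilates the sum over $a\geq 1$ up to $O(\rho^{s+1})$. The term of order
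$\rho^s$ in \eqref{perp} then gives $(Q(q)-\lambda)e_0\perp W$. If $b=1$, then \eqref{logN} and
\eqref{dlog} show that $w^\circ/\theta$ is a nonzero multiple of
\[
(Q(q)-\lambda)e_0+\big(\beta(q)I-\tfrac12zM(q)\big)e_1+O(z^2).
\]
The linear term gives $\cB e_1\perp W$, and the constant term then gives
$(Q(q)-\lambda)e_0\perp W$. For every $b$ we conclude that $\cB e_0\perp W$.

The region $\Omega$ is spherical over all of $U$, so its sections $k$ take values in $W$. Let $v_i$
be the data of an orthonormal basis of $V$. For both boundary conditions we have proved that
\begin{equation}\label{Kperp}
K(y):=\sum_{i,j}C_{ij}\,v_i(y)\otimes v_j(q)\ \perp\ \cB\qquad(y\in U)
\end{equation}
whenever $C$ is symmetric, traceless and commutes with $G$.

Suppose that $V$ is the orthogonal sum of nonzero $\Gs$-invariant subspaces $V_1$ and $V_2$. Let $C$
be multiplication by $\dim V_2$ on $V_1$ and by $-\dim V_1$ on $V_2$. It is symmetric, traceless and
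invertible, and it commutes with $\Gs$. By Lemma \ref{extend}.2, $K(y)$ commutes with every
orthogonal element of the commutant $\cB'$. These elements span $\cB'$: its symmetric elements are
combinations of $I$ and orthogonal involutions in $\cB'$, and its skew elements are tangent to
one-parameter groups of rotations in $\cB'$. By the double commutant theorem, $K(y)\in\cB$. With
\eqref{Kperp} this gives $K=0$ on $U$.

The $v_i$ are linearly independent on $U$, by uniqueness in the Cauchy problem. So
$\sum_jC_{ij}v_j(q)=0$ for every $i$. Since $C$ is invertible, all the $v_j(q)$ vanish. This
contradicts \eqref{nonzero}.
\end{proof}

\subsection{Consequences for the conjecture}

The following statements hold for both boundary conditions, every $m\ge1$ and every $G$-symmetric
region $\Omega$.

\begin{coro}\label{generic}
Let $G\subset O(n)$ be compact. For a residual set of $h\in\Diff^m_G(\Omega)$, all eigenvalues of
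\eqref{prob} in $h(\Omega)$ are $\Gs$-simple.
\end{coro}

\begin{proof}
Let $\mathcal C_k$ be the set of $h$ for which the first $k$ eigenvalues, counted with multiplicity,
are $\Gs$-simple. It is open by Proposition \ref{acts}.1. The multiplicities of these $k$ eigenvalues
are upper semicontinuous in $h$. In any nonempty open set choose $h$ minimizing their sum. All $k$
eigenvalues are then stable, so $h\in\mathcal C_k$ by Theorem \ref{main}. Thus $\mathcal C_k$ is dense,
and $\bigcap_k\mathcal C_k$ is residual.
\end{proof}

\begin{coro}\label{finite}
Let $G$ be any finite subgroup of $O(n)$. For a residual set of $h\in\Diff^m_G(\Omega)$, all
eigenvalues of \eqref{prob} in $h(\Omega)$ are $G$-simple.
\end{coro}

\begin{proof}
Here $\Hid=\{\pm I\}$ by Proposition \ref{small}, so $G$ and $\Gs$ have the same invariant subspaces.
\end{proof}

\begin{coro}\label{criterion}
Let $G\subset O(n)$ be compact. If every $\Gs$-irreducible subspace of every $\cH_l$ is
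$G$-irreducible, then Conjecture \ref{conj} holds for $G$. Otherwise no $G$-symmetric region has only
$G$-simple eigenvalues.
\end{coro}

\begin{proof}
Combine Corollary \ref{generic} with Proposition \ref{acts}.2.
\end{proof}

\begin{coro}\label{cases}
Conjecture \ref{conj} holds for all compact subgroups of $O(n)$ if and only if $n\le3$. In every
dimension it holds for the groups containing a standard subgroup $O(n_1)\times\dots\times O(n_r)$ with
finite index. It fails for a subgroup of $O(6)$ that contains every isometry preserving its orbits.
\end{coro}

\begin{proof}
The negative statements follow from Proposition \ref{counter}. The statement on products follows from
Proposition \ref{small} and Corollary \ref{criterion}.

Let $n\le3$ and let $G$ be infinite. If $G_0=SO(n)$, every $\cH_l$ is $G$-irreducible. Otherwise $n=3$
and $G_0=SO(2)$. By Proposition \ref{small}, a $\Gs$-irreducible subspace of $\cH_l$ is irreducible
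under the group generated by $G$ and $O(2)$. This group is $O(2)$ or $O(2)\times O(1)$, and its real
irreducible representations remain irreducible under $SO(2)$. Corollary \ref{criterion} applies in both
cases.
\end{proof}

\section{Boundary operators and their singularities}\label{boundary}

We now prove the two results used in Section \ref{general}. They do not depend on the arguments given
there. The first separates singularities of different kinds.

\begin{lema}\label{separate}
Let $g_1,g_2,g_3$ be smooth near $0\in\R^b$, let $s$ be an odd integer and $e\geq0$ an integer. Suppose
that
\[
|z|^sg_1+|z|^{-2e}g_2+g_3\log|z|
\]
agrees, for small $z$ in an open cone, with a function smooth near $0$. Then $g_3$ vanishes to infinite
order at $0$. If $b\ge2$, so does $g_1$.
\end{lema}

\begin{proof}
Absorb the smooth function in $g_2$, put $z=t\omega$ and expand as $t\to0^+$. The coefficients of
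$t^k\log t$ vanish, which proves the claim for $g_3$. The coefficient of $t^k$ gives an identity
$|\omega|^sP_1(\omega)+|\omega|^{-2e}P_2(\omega)=0$ on the cone, where $P_1$ and $P_2$ are homogeneous
terms of the Taylor series of $g_1$ and $g_2$. For $b\ge2$ the function $|\omega|$ is not rational on any
open set, so $P_1=0$.
\end{proof}

Let $\Omega'$ be a smooth $G$-symmetric region, let $\lambda>0$, and let $V'$ be the (possibly zero)
$\lambda$-eigenspace. For a function $\psi$ on $\partial\Omega'$ there is a unique $u\perp V'$ with
$(\Delta+\lambda)u\in V'$ and with $\partial u/\partial N=\psi$ in case (N), or $u=\psi$ in case (D). Let
$\cS_{\Omega'}\psi$ be the datum of $u$. By elliptic theory, $\cS_{\Omega'}$ is a symmetric
pseudodifferential operator. In particular its kernel is smooth off the diagonal.

We keep the notation of Section \ref{reduction}. For nearby $x,y\in U$, let $\rho$ be their distance and
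$\tau(y,x)$ the parallel transport along the geodesic from $x$ to $y$. The sign $\doteq$ means equality up
to a nonzero constant factor. Let $\Gamma$ be the kernel, with respect to $\mu$ and off the diagonal, of the
operator $\cS$ of the unit ball acting on sections over $U$. Thus $\Gamma(x,y)=\Gamma(y,x)^T$.

\begin{teo}\label{kernel}
\begin{enumerate}
\item If $\Omega'$ is spherical over $U'\subset U$, then the kernel of $\cS_{\Omega'}$ on sections over $U'$
differs from $\Gamma$ by a function smooth on $U'\times U'$.

\item Near the diagonal,
\begin{equation}\label{shape}
\Gamma=\rho^sg_1+\rho^{-2e}g_2+g_3\log\rho,
\end{equation}
with $g_1,g_2,g_3$ smooth, $s$ odd and $e\geq0$ an integer. There is a smooth positive function $\theta(y,x)$
such that
\begin{align}
\text{\rm(N)}\quad&\Gamma\doteq\rho^{1-b}\theta\tau+\Gamma_1\ \ (b\ge2),\qquad
\Gamma\doteq\theta\tau\log\rho+\Gamma_1\ \ (b=1),\label{leadN}\\
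\text{\rm(D)}\quad&\Gamma\doteq\rho^{-1-b}\theta\tau+O(\rho^{1-b}|\log\rho|),\label{leadD}
\end{align}
where the derivatives of $\Gamma_1$ of order $i=1,2$ are $o(\rho^{1-b-i})$.

\item If $b\ge2$, put $\Gamma^\circ=\rho^sg_1$. For a suitable choice of $s$,
\begin{equation}\label{odd}
\Gamma^\circ(y,x)\doteq\rho^s\theta\tau\big(I+\rho^2(\gamma_1Q(x)+\gamma_2(x))+O(\rho^3)\big),
\end{equation}
where $\gamma_1$ is a nonzero constant and $\gamma_2$ is a scalar function.

\item If $b=1$, put $\Gamma^\circ=g_3$, and let $z=y-x$ in arc length. There is a scalar function $\gamma$,
independent of $\lambda$, such that with $M=Q-\lambda-\gamma$,
\begin{align}
\text{\rm(D)}\quad&\Gamma^\circ(y,x)\doteq\theta\,\big(M(x)+O(z)\big),\label{logD}\\
\text{\rm(N)}\quad&\Gamma^\circ(y,x)\doteq\theta\,\big(I+\tfrac14z^2M(x)+O(z^3)\big),\label{logN}\\
&\nabla^x_1\Gamma^\circ(y,x)\doteq\theta\,\big(\beta(x)I-\tfrac12zM(x)+O(z^2)\big).\label{dlog}
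\end{align}
Here $\beta$ is a scalar function, and the constant factors in the last two formulas are equal.
\end{enumerate}
The remainders in 3 and 4 are smooth functions vanishing to the indicated order on the diagonal.
\end{teo}

\begin{proof}
Let $\psi$ be a distribution with compact support in the spherical piece. Near that piece, the difference of
the solutions in $\Omega'$ and in the ball satisfies the homogeneous boundary condition and an elliptic equation
with smooth right side. It is therefore smooth up to the boundary, which proves 1.

\smallskip
\emph{The operator of the ball.} Put $\kappa=(n-2)/2$, $\nu=l+\kappa$ and $L=-\Delta_S+\kappa^2$, so that
$L=\nu^2$ on $\cH_l$. The regular radial solution of degree $l$ is
\[
r^l\sum_{i\ge0}\frac{(-\lambda r^2/4)^i}{i!\,(\nu+1)\cdots(\nu+i)} .
\]
For large $l$, the operator $\cS$ acts on $\cH_l$ as the logarithmic derivative of this function at $r=1$ in case
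(D), and as its reciprocal in case (N). These numbers have full asymptotic expansions $\sum_jc_j\nu^{-j}$, which
begin with
\begin{equation}\label{symbols}
\text{(D) }\ \nu-\kappa-\frac{\lambda}{2\nu}+\frac{\lambda}{2\nu^2}+\cdots,\qquad
\text{(N) }\ \frac1\nu+\frac{\kappa}{\nu^2}+\frac{\kappa^2+\lambda/2}{\nu^3}+\cdots .
\end{equation}
So $\cS\sim\sum_jc_jL^{-j/2}$, in the sense that the remainder has a kernel of any prescribed finite smoothness
once enough terms are taken. The term $j=0$ does not contribute off the diagonal. For $j=-1$ and $j\geq1$, the
kernel of $L^{-j/2}$ off the diagonal is, up to a smooth function, that of
\[
\frac1{\Gamma_{\!E}(j/2)}\int_0^1t^{j/2-1}e^{-tL}\,dt,
\]
where $\Gamma_{\!E}$ is Euler's gamma function.

\smallskip
\emph{Expansion of the kernel.} Let $\operatorname{vol}(x)$ be the volume of the orbit $x$. By \eqref{mean},
conjugation with $\operatorname{vol}^{1/2}$ turns $L$, acting on sections, into $\nabla^*\nabla+Q$ plus a scalar
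potential. By finite propagation speed, the small-time expansion of the heat kernel over $U$ depends only on the
operator near $U$. It is therefore the usual one \cite[Ch.~2]{BGV}:
\[
e^{-tL}(y,x)\sim(4\pi t)^{-b/2}e^{-\rho^2/4t}\sum_{i\ge0}t^i\Phi_i(y,x).
\]
The expansion may be differentiated, the $\Phi_i$ are smooth, and
\[
\Phi_0=\theta\tau,\qquad\Phi_1=\theta\tau\big(\gamma_0(x)-Q(x)+O(\rho)\big),
\]
with scalar functions $\theta>0$ and $\gamma_0$ independent of $\lambda$. If $b=1$, then $\tau=I$ in our
trivialization and $\theta=(\operatorname{vol}(x)\operatorname{vol}(y))^{-1/2}$.

Up to an entire function of $\rho^2$, the integral $\int_0^1t^{\alpha-1}e^{-\rho^2/4t}\,dt$ equals
\[
F_\alpha(\rho)=
\begin{cases}
\dfrac{(-1)^{\alpha+1}}{\alpha!}\,(\rho/2)^{2\alpha}\log\rho^2,&\alpha=0,1,2,\dots,\\[6pt]
\Gamma_{\!E}(-\alpha)\,(\rho/2)^{2\alpha},&\text{otherwise.}
\end{cases}
\]
Hence, modulo smooth functions,
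\begin{equation}\label{series}
\Gamma\sim(4\pi)^{-b/2}\sum_{j\ne0}\ \sum_{i\ge0}
\frac{c_j}{\Gamma_{\!E}(j/2)}\,F_{i+(j-b)/2}(\rho)\,\Phi_i .
\end{equation}
Summing the odd powers, the even powers and the logarithmic terms separately by Borel's lemma gives \eqref{shape}.
The first terms of \eqref{series} give \eqref{leadN} and \eqref{leadD}.

\smallskip
\emph{The case $b\ge2$.} The odd powers of $\rho$ come from the $j$ with $j-b$ odd. Let $j_0$ be the smallest such
$j\ne0$ with $c_j\ne0$. It exists by \eqref{symbols}. For even $b$ it is $1$ in case (N) and $-1$ in case (D). For
odd $b$ it is $2$: in case (D) because $\lambda>0$, and in case (N) because $n\ge b+1\ge4$ gives $\kappa>0$. Put
$s=j_0-b$. Up to order $\rho^{s+2}$, the only terms of $\Gamma^\circ$ are those with
$(j,i)=(j_0,0)$, $(j_0,1)$ and $(j_0+2,0)$. The first two have nonzero numerical coefficients. This proves
\eqref{odd}.

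\smallskip
\emph{The case $b=1$.} The logarithms come from the odd $j$. Recall that $\Gamma_{\!E}(j/2)/\sqrt\pi$ equals
$-2$, $1$, $\frac12$ for $j=-1,1,3$. From \eqref{symbols} and \eqref{series} we obtain
\begin{align*}
\text{(D)}\quad&g_3\doteq\Phi_1+\lambda\Phi_0+O(z^2),\\
\text{(N)}\quad&g_3\doteq\Phi_0-\tfrac14z^2\big(\Phi_1+(2\kappa^2+\lambda)\Phi_0\big)+O(z^4).
\end{align*}
These are \eqref{logD} with $\gamma=\gamma_0$ and \eqref{logN} with $\gamma=\gamma_0+2\kappa^2$. Finally,
$\beta=\partial_x\log\theta$ depends only on $x$, so differentiating \eqref{logN} gives \eqref{dlog}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} V.~I. Arnold, Modes and quasimodes, \emph{Funct. Anal. Appl.} 6 (1972), 94--101.

\bibitem{BGV} N.~Berline, E.~Getzler and M.~Vergne, \emph{Heat Kernels and Dirac Operators}, Springer, 1992.

\bibitem{B} G.~E. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

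\bibitem{BH} J.~Br\"uning and E.~Heintze, Representations of compact Lie groups and elliptic operators,
\emph{Invent. Math.} 50 (1979), 169--203.

\bibitem{CJLS} D.~Cianci, C.~Judge, S.~Lin and C.~Sutton, Spectral multiplicity and nodal sets for generic
torus-invariant metrics, arXiv:2207.14405.

\bibitem{D} B.~H. Driscoll, Eigenvalues on a domain with discrete rotational symmetry,
\emph{SIAM J. Math. Anal.} 18 (1987).

\bibitem{HP} B.~Helffer and M.~Persson Sundqvist, On nodal domains in Euclidean balls, arXiv:1506.04033.

\bibitem{H} D.~Henry, \emph{Perturbation of the Boundary in Boundary-Value Problems of Partial Differential
Equations}, London Math. Soc. Lecture Note Ser. 318, Cambridge Univ. Press, 2005.

\bibitem{K} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{MP} M.~A.~M. Marrocos and A.~L. Pereira, Eigenvalues of the Neumann Laplacian in symmetric regions,
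arXiv:1310.5178.

\bibitem{Mi} A.~M. Micheletti, Perturbazione dello spettro dell'operatore di Laplace, in relazione ad una
variazione del campo, \emph{Ann. Scuola Norm. Sup. Pisa} 26 (1972), 151--169.

\bibitem{MS} E.~Morozov and E.~Shelukhin, Generic equivariant simplicity of the spectrum of Laplace-type
operators with finite symmetry, arXiv:2611.15832.

\bibitem{MN} C.~B. Morrey and L.~Nirenberg, On the analyticity of the solutions of linear elliptic systems of
partial differential equations, \emph{Comm. Pure Appl. Math.} 10 (1957), 271--290.

\bibitem{OM} D.~S. de Oliveira and M.~A.~M. Marrocos, Hidden symmetries and the generic spectral setting of
generalized Laplacians on homogeneous spaces, arXiv:2502.07073.

\bibitem{P} A.~L. Pereira, Eigenvalues of the Laplacian on symmetric regions, \emph{NoDEA} 2 (1995), 63--109.

\bibitem{PR} D.~Petrecca and M.~R\"oser, Irreducibility of the Laplacian eigenspaces of some homogeneous spaces,
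arXiv:1707.01403.

\bibitem{PS} Y.~Privat and M.~Sigalotti, The squares of the Laplacian-Dirichlet eigenfunctions are generically
linearly independent, arXiv:0809.2889.

\bibitem{T} M.~Tanikawa, The spectrum of the Laplacian of $\mathbb Z_3$-invariant domains,
\emph{Proc. Japan Acad. Ser. A} 57 (1981).

\bibitem{U} K.~Uhlenbeck, Generic properties of eigenfunctions, \emph{Amer. J. Math.} 98 (1976), 1059--1078.

\bibitem{Wa} G.~N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge Univ. Press, 1944.

\bibitem{W} C.~Wendl, Transversality and super-rigidity for multiply covered holomorphic curves,
\emph{Ann. of Math.} 198 (2023), 93--230.

\bibitem{Z} S.~Zelditch, On the generic spectrum of a Riemannian cover, \emph{Ann. Inst. Fourier} 40 (1990), 407--442.

\end{thebibliography}

\end{document}
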